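\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\T}{\Theta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\left\langle #1\right\rangle_q}
\renewcommand{\Re}{\operatorname{Re}}

\title[A converse to the Bloch--Okounkov theorem]{Linear Patterns in Partitions and a Converse to the Bloch--Okounkov Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count, with polynomial weights, the solutions of a homogeneous linear system in the Maya diagram of a partition. These counts have quasimodular $q$-brackets against all shifted symmetric functions exactly when the system is translation invariant. We also prove a converse to the Bloch--Okounkov theorem: a function whose correlation functions have the modular behavior found by Bloch and Okounkov is shifted symmetric. Quasimodularity alone, in pure weight and level one, holds on strictly larger complex algebras.
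\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Bloch and Okounkov \cite{BO} proved that the character of the infinite wedge representation is quasimodular, and they computed its correlation functions. Here we ask which functions on partitions can be inserted into the character without destroying these properties.

Let $\Z'=\Z+\frac12$. The Maya diagram of a partition $\la$ is the set $S(\la)=\{\la_i-i+\frac12\}_{i\ge1}\subset\Z'$. Define functions $Q_k$ on partitions by
\[
W(z)=\sum_{x\in S(\la)}e^{xz}=\sum_{k\ge0}Q_k(\la)z^{k-1},
\]
the first sum being continued from $\Re z>0$. Thus $Q_0=1$, $Q_1=0$ and $Q_2=|\la|-\frac1{24}$. The algebra of shifted symmetric functions is $\Lambda^*=\C[Q_2,Q_3,\dots]$, graded by giving $Q_k$ weight $k$. With $q=e^{2\pi i\tau}$, put
\[
\br f=\sum_\la f(\la)q^{|\la|}\Big/\sum_\la q^{|\la|}.
\]
Up to constants and a factor $\eta^{-1}$, the Taylor coefficients of the charge zero character with $f$ inserted are the brackets $\br{fg}$, where $g$ is a monomial in $Q_3,Q_4,\dots$.

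Let $G_k=-\frac{B_k}{2k}+\sum_{m\ge1}\sigma_{k-1}(m)q^m$, and let $QM=\C[G_2,G_4,G_6]$ be the graded ring of quasimodular forms \cite{KZ}. The depth of a form is its degree in $G_2$. Write $L=2\pi i(\Z\tau+\Z)$ and
\[
\T(z)=(e^{z/2}-e^{-z/2})\prod_{m\ge1}\frac{(1-q^me^z)(1-q^me^{-z})}{(1-q^m)^2},\qquad E_j=\frac{d^j}{dz^j}\log\T .
\]
For $I\subset[n]=\{1,\dots,n\}$ put $z_I=\sum_{i\in I}z_i$, and define
\[
H_f(z_1,\dots,z_n)=\T(z_{[n]})\br{f\,W(z_1)\cdots W(z_n)}.
\]
Theorems 0.2 and 0.5 of \cite{BO} state that $\br{\Lambda^*_k}\subset QM_k$ and, once the determinants are expanded as in \cite[\S7]{BO}, that
\begin{equation}\label{BO}
H_1=\sum_{(I_1,\dots,I_s)}(-1)^{n+s}\,\T^{(\#I_1)}(0)\prod_{j=2}^s\frac{\T^{(\#I_j)}}{\T}\big(z_{I_1\cup\dots\cup I_{j-1}}\big).
\end{equation}
The sum is over ordered decompositions of $[n]$ into nonempty sets.

Several extensions are known. Moments of hook lengths belong to $\Lambda^*$ \cite{CMZ}. Following \cite{EO,En}, van Ittersum \cite{I2} proved quasimodularity on congruence subgroups for polynomials in the Laurent coefficients $Q_k(\cdot,a)$ of $W(z+2\pi ia)$, $a\in\Q$. He also found a different algebra with quasimodular brackets, built from the parts and their multiplicities \cite{I1}. Traces of products of zero modes are treated in \cite{HM}. In the algebras of \cite{BO,I2}, the elements of $S(\la)$ are summed independently of one another. Our first step is to allow linear relations among them.

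\begin{defn}
A pattern $\Pi=(A,\ep)$ consists of an integer $r\times n$ matrix $A$ of rank $r$ and signs $\ep_1,\dots,\ep_n$, where $n\ge1$. An occurrence of $\Pi$ in $\la$ is a vector $x\in(\Z')^n$ with $Ax=0$ such that $x_i\in S(\la)$ if $\ep_i=1$ and $x_i\notin S(\la)$ if $\ep_i=-1$. The pattern is invariant if $A(1,\dots,1)^t=0$. It is finite if $0$ is the only real solution of $Ax=0$ with all $\ep_ix_i\le0$.
\end{defn}

By Stiemke's lemma, finiteness means that the real row space of $A$ contains a vector $a$ with all $\ep_ia_i>0$. Occurrences then have size $O(|\la|)$, and for a polynomial $P$ we may put
\[
c_{\Pi,P}(\la)=\sum_{x\text{ an occurrence in }\la}P(x).
\]
Let $A_I$ be the sum of the columns of $A$ indexed by $I$. Let $N$ be the least common multiple of the nonzero minors of the matrix whose columns are all the $A_I$.

\begin{thm}\label{main}
Let $\Pi$ be a finite pattern.
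\begin{enumerate}
\item[(i)] Suppose $\Pi$ is invariant, $\deg P\le d$ and $g\in\Lambda^*_l$. Then $\br{c_{\Pi,P}\,g}$ is a sum of quasimodular forms for $\Gamma_1(N)$ of weights at most $n+d+l$. Its component of weight $n+d+l$ has level one.
\item[(ii)] Suppose $\Pi$ is not invariant and $Ax=0$ has a solution in $(\Z')^n$ with distinct coordinates. Then for some $P$ and some $k\ge0$, the series $\br{c_{\Pi,P}\,Q_k}$ is not a sum of quasimodular forms for any subgroup of finite index.
\end{enumerate}
\end{thm}

The condition on solutions in (ii) only excludes empty counts and repeated variables. A product of counts is the count for the direct sum of the patterns, so (i) applies to an algebra containing $\Lambda^*$. One may also allow periodic weights and the functions $Q_k(\cdot,a)$, see Corollary \ref{tors}. The resulting algebra strictly contains that of \cite{I2}. For example, if $h_m(\la)$ is the number of hooks of length $m$, then
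\begin{equation}\label{hook}
\br{\sum_{m\ge1}h_m(h_m+m)}=q\frac{d}{dq}G_2(q)+G_2(q)-G_2(q^2).
\end{equation}

Part (i) comes from an extension of \eqref{BO}. For any pattern, consider
\[
F_{\Pi,g}(z)=\br{g\sum_{x\text{ an occurrence}}e^{x\cdot z}}.
\]
This converges on the domain $\mathcal D$ where all $\ep_i\Re z_i>0$ and $\sum|\Re z_i|<-\log|q|$. For $r=0$, $g=1$ and all $\ep_i=1$ it is the $n$-point function of \cite{BO}.

\begin{thm}\label{corr}
If $\Pi$ is invariant and $g\in\Lambda^*_l$, then $\T(z_{[n]})F_{\Pi,g}(z)$ is a polynomial of weight at most $n-1+l$ in $G_2,G_4,G_6$ and the functions $E_j(\xi)$, where
\[
\xi\in\tfrac1N(\Z z_1+\dots+\Z z_n+L),\qquad \xi\notin L.
\]
Here $E_j(\xi)$ has weight $j$.
\end{thm}

The proof computes this polynomial from \eqref{BO} by taking finitely many residues. The residue method is that of Oberdieck and Pixton \cite[Appendix A]{OP}; see also \cite{GM,LZ}. Related lattice sums of levels one and two are studied in \cite{MI}.

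Formula \eqref{hook} has mixed weight and level two. Our second main result says that pure weight and level one, together with the analytic properties of \eqref{BO}, single out $\Lambda^*$.

\begin{thm}\label{conv}
Let $k\in\Z$, and let $f$ be a complex function on partitions such that $\sum|f(\la)q^{|\la|}|$ converges for $|q|<1$. Then $f\in\Lambda^*_k$ if and only if the following hold for every $n\ge1$.
\begin{enumerate}
\item[(a)] The coefficient of $z^\nu$ in the Laurent expansion of $H_f(z_1,\dots,z_n)$ at $0$ lies in $QM_{k+n-1+|\nu|}$.
\item[(b)] The depths of these coefficients are bounded independently of $\nu$.
\item[(c)] For each $\tau$, the function $H_f$ continues meromorphically to $\C^n$.
\end{enumerate}
\end{thm}

No elliptic transformation law is assumed, and nothing is assumed about the poles of the continuation. We know of no earlier converse of this kind.

Condition (a), for all $n$, says exactly that $\br{f\Lambda^*_l}\subset QM_{k+l}$ for all $l$. It is natural to ask whether $\Lambda^*$ is already maximal among graded algebras whose brackets are quasimodular of the right weight (quasimodular algebras, in the terminology of \cite{I1}). Over $\C$ it is very far from maximal.

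\begin{thm}\label{big}
Let $k\ge2$ be even, and let $f_0$ be any complex function on partitions which is invariant under transposition. There is a complex function $f$, differing from $f_0$ on only $e^{o(\sqrt m)}$ of the partitions of $m$, such that
\[
\br{f^jg}\in QM_{jk+l}\qquad\text{for all } j\ge0,\ g\in\Lambda^*_l .
\]
\end{thm}

Taking $f_0=2^{|\la|}$ gives $f\notin\Lambda^*$. So the quasimodularity theorem of \cite{BO} holds, with the same grading and the same group, on a strictly larger algebra.

Some questions stay open. We cannot make $f$ in Theorem \ref{big} real valued or bound its growth. Hence we do not know whether $\Lambda^*$ is maximal over $\Q$, or whether (b) and (c) can be dropped from Theorem \ref{conv}. We also have no converse at higher level or in mixed weight, where the pattern counts would have to be part of the answer.

Sections \ref{s:pre}--\ref{s:non} treat patterns. Sections \ref{s:sing}--\ref{s:end} contain the proof of Theorem \ref{conv}, and section \ref{s:big} that of Theorem \ref{big}. Examples are worked out in section \ref{s:ex}.

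\section{Preliminaries on partitions and theta functions}\label{s:pre}

Let $X(\la)$ be the symmetric difference of $S(\la)$ and $S(\emptyset)$. Then $\sum_{x\in X(\la)}|x|=|\la|$, and
\begin{equation}\label{W}
W(z)=\frac1{e^{z/2}-e^{-z/2}}+\sum_{x\in X(\la)}\operatorname{sgn}(x)e^{xz}.
\end{equation}
For $\Re z<0$ this equals $-\sum_{x\notin S(\la)}e^{xz}$. If $f$ satisfies the growth condition of Theorem \ref{conv}, the series $H_f$ converges for $\sum|\Re z_i|<-\log|q|$, away from the poles $z_i\in2\pi i\Z$.

We use the standard identities $\T(z+2\pi i)=-\T(z)$ and
\begin{gather}
\T(z+2\pi im\tau)=(-1)^mq^{-m^2/2}e^{-mz}\T(z),\label{per}\\
\T(z)=z\exp\Big(-2\sum_{k\ge2\text{ even}}G_kz^k/k!\Big).\notag
\end{gather}
Thus $E_1(z+2\pi i(m\tau+m'))=E_1(z)-m$, and $E_j$ is elliptic for $j\ge2$. The coefficient of $z^d$ in $E_j$ lies in $QM_{j+d}$ and has depth at most one.

\begin{lem}\label{Hg}
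For $g\in\Lambda^*_l$, the function $H_g$ is a homogeneous polynomial of weight $n-1+l$ in $G_2,G_4,G_6$ and the $E_j(z_I)$, $I\ne\emptyset$.
\end{lem}

\begin{proof}
For $g=1$ this follows from \eqref{BO}. To pass from $g$ to $gQ_k$, multiply $H_g(z_1,\dots,z_n,y)$ by
\[
\frac{\T(z_{[n]})}{\T(z_{[n]}+y)}=\exp\Big(-\sum_{j\ge1}E_j(z_{[n]})y^j/j!\Big)
\]
and take the coefficient of $y^{k-1}$.
\end{proof}

A \emph{form} in $z_1,\dots,z_m$ will mean an expression
\[
\xi=\ell_1z_1+\dots+\ell_mz_m+2\pi i(\alpha\tau+\beta),\qquad \ell_i,\alpha,\beta\in\Q .
\]
We write $\xi\in L$ if all $\ell_i=0$ and $\alpha,\beta\in\Z$. For $\xi\notin L$ put
\[
e_j(\xi)=E_j(\xi)+\delta_{j1}\alpha,
\]
which depends only on $\xi$ modulo $L$. If $\xi\in\frac1NL$, then $e_j(\xi)+2\delta_{j2}G_2$ is a classical Eisenstein series of weight $j$ for $\Gamma(N)$. An element $\gamma\in\SL$ permutes these series by $(\alpha,\beta)\mapsto(\alpha,\beta)\gamma$.

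Consider the polynomial ring over $QM$ on symbols $e_j(\xi)$ of weight $j$, with $\SL$ acting only on the pairs $(\alpha,\beta)$. An element has \emph{type} $w$ if its weight is at most $w$ and its component of weight $w$ is invariant. The same words apply to the function it represents. Suppose a function of type $w$ involves only forms in $\frac1NL$. Then it is a sum of quasimodular forms for $\Gamma(N)$ of weights at most $w$, and its component of weight $w$ has level one.

Let $p$ be a form in $z'=(z_1,\dots,z_{m-1})$, with coefficient $\alpha_p$ at $2\pi i\tau$. Write $\xi_p$ for the result of substituting $z_m=p$ in $\xi$. At $z_m=p+y$ we have
\begin{equation}\label{exp}
e_j(\xi)=-\delta_{j1}\ell_m\alpha_p+
\begin{cases}\sum_{d\ge0}e_{j+d}(\xi_p)(\ell_my)^d/d!,&\xi_p\notin L,\\[2pt] E_j(\ell_my),&\xi_p\in L.\end{cases}
\end{equation}
Taking $p=0$, we see that the coefficient of $z_m^d$ in a function of type $w$ has type $w+d$.

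\section{Mean values}\label{s:mean}

The height of $z\in\C^m$ is the vector $\Re z/\log|q|$. Fix $h\in\R^m$ with $1,h_1,\dots,h_m$ linearly independent over $\Q$. Any finite set of the functions $e_j(\xi)$ is holomorphic at all points of height close to $h$.

\begin{prop}\label{mean}
Let $\phi$ have weight at most $w$. Choose an integer $K\ge1$ with $K\ell_m\in\Z$ for all forms in $\phi$. For heights close to $h$, the mean
\[
\frac1K\int_0^K\phi(z',z_m+2\pi is)\,ds
\]
is a function of $z'$ of weight at most $w$. It has type $w$ if $\phi$ does. Each form in it is some $\xi_p$, where $p$ satisfies $\xi'_p\in L$, each of $\xi,\xi'$ is either $z_m$ or a form in $\phi$, and $\xi'$ involves $z_m$.
\end{prop}

\begin{proof}
Let $\nabla$ be the shift of $z_m$ by $2\pi iK\tau$, minus the identity. The shift subtracts $K\ell_m$ from $e_1(\xi)$ and fixes the other generators. So $\nabla$ lowers weights and commutes with $\SL$. The element $u=-e_1(z_m)/K$ satisfies $\nabla u=1$. Put
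\[
\psi=\sum_{j=0}^w(-1)^j\binom{u+j}{j+1}\nabla^j\phi .
\]
The sum for $\nabla\psi$ telescopes to $\phi$. Moreover $\psi$ has weight at most $w+1$, and it has type $w+1$ if $\phi$ has type $w$.

Let $\mathcal P$ be the set of $p$ with $\xi_p\in L$ for some $\xi$ which involves $z_m$ and lies in the $\SL$-orbit of a form in $\psi$. This set is stable under $\SL$ and under translation by $KL$, and $\mathcal P/KL$ is finite. For generic $z'$, apply the residue theorem to $\psi$ on the cylinder $\C/2\pi iK\Z$, between the heights $h_m$ and $h_m+K$. The mean of $\phi$ comes out as
\[
-\frac1K\sum_p\operatorname{Res}_{z_m=p}\psi,
\]
where $p$ runs over representatives of $\mathcal P/KL$ that depend only on $h$.

By \eqref{exp}, each residue has weight at most $w$ and involves only the stated forms. Its component of weight $w$ is found from the component of $\psi$ of weight $w+1$ by using \eqref{exp} without the term $\delta_{j1}\ell_m\alpha_p$. That rule depends only on $p$ modulo $KL$ and is equivariant under $\SL$. Summing over $\mathcal P/KL$ therefore preserves invariance.
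\end{proof}

\section{Correlation functions of invariant patterns}\label{s:inv}

\begin{proof}[Proof of Theorem \ref{corr}]
Invariance has two consequences. First, $Ax\in\Z^r$ for all $x\in(\Z')^n$. Second, the coordinates of $z+A^tw$ have sum $z_{[n]}$ for every $w\in\C^r$. Hence, when $z+A^tw\in\mathcal D$, termwise integration gives
\[
\T(z_{[n]})F_{\Pi,g}(z)=\ep_1\cdots\ep_n\int_{[0,1]^r}H_g\big(z+A^t(w+2\pi is)\big)\,ds .
\]
By Lemma \ref{Hg} the integrand has type $n-1+l$ in the variables $(z,w)$, and it involves only the forms $z_I+A_I\cdot w$. Choose a generic height for $(z,w)$ and apply Proposition \ref{mean} to $w_r,\dots,w_1$ in turn. We obtain a function of $z$ of type $n-1+l$.

Each form in the result is, modulo $L$, the value of some $z_I+A_I\cdot w$ or $w_j$ at a certain point $w$. That point is determined by $r$ independent conditions of the shape $z_J+A_J\cdot w\in L$ or $w_j\in L$. The determinant of such a system divides $N$. By Cramer's rule the form lies in $\frac1N(\sum\Z z_i+L)$.

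The series $F_{\Pi,g}$ is unchanged by translation by $A^t\C^r$. So it converges on the convex domain $\mathcal D+A^t\C^r$, and the identity continues to all of this domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
As $\Pi$ is finite, $\mathcal D+A^t\C^r$ contains $i\R^n$. Choose $v\in\Q^n$ on which neither $z_{[n]}$ nor any nonzero linear part of the above forms vanishes. The coefficient of $s^d/d!$ in $F_{\Pi,g}(sv)$ is $\br{c_{\Pi,P}\,g}$ with $P=(v\cdot x)^d$. By \eqref{exp} and the expansion of $1/\T$, it has type $n+d+l$ and involves only forms in $\frac1NL$. These $P$ span the homogeneous polynomials of degree $d$.

This proves the assertion with $\Gamma(N)$ in place of $\Gamma_1(N)$. The bracket is a power series in $q$, so its components are also invariant under $\tau\mapsto\tau+1$.
\end{proof}

\begin{cor}\label{tors}
Let $\Pi$ be finite and invariant. Let $P$ be a polynomial of degree $d$ times $e^{2\pi i\beta\cdot x}$, $\beta\in\Q^n$, and let $g=\prod_jQ_{k_j}(\cdot,a_j)$ with $a_j\in\Q$. Then $\br{c_{\Pi,P}\,g}$ is a sum of quasimodular forms for a congruence subgroup, of weights at most $n+d+\sum k_j$.
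\end{cor}

\begin{proof}
In the proof of Lemma \ref{Hg}, expand at $y=2\pi ia_j$. The lemma then holds with $\T(z_{[n]}+2\pi i\sum a_j)$ in place of $\T(z_{[n]})$, and with the forms $z_I$, now including $I=\emptyset$, shifted by elements of $2\pi i\Q$. Take means as before and expand at $z=2\pi i\beta+sv$. The only new factor is $1/\T(2\pi ib)$ with $b\in\Q\setminus\Z$. This reciprocal of a Klein form is a modular form of weight one on a congruence subgroup \cite{I2}.
\end{proof}

\section{Patterns which are not invariant}\label{s:non}

We now prove Theorem \ref{main}(ii). Put $q=e^{-\hbar}$. A sum of quasimodular forms for a subgroup of finite index equals a polynomial in $1/\hbar$ plus $O(\hbar^\infty)$ as $\hbar\downarrow0$. We shall produce a bracket whose asymptotic expansion does not terminate.

As in \cite{KZ,BO}, we first allow all charges. Let $S\subset\Z'$ differ from $S(\emptyset)$ in a finite set $X$, and give it the weight $\prod_{x\in X}e^{\mu\operatorname{sgn}x}q^{|x|}$, where $\mu\in i\R$. Let $\E_\mu$ be the normalized average. The weight is a product over sites, so different sites are independent. The site $x$ is occupied with complex probability $\rho(\hbar x-\mu)$, where
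\[
\rho(y)=1/(1+e^y)=1-\rho(-y).
\]
The functions $Q_k$ and $c_{\Pi,P}$ are defined on such sets by the same formulas.

The total weight is $\sum_{c\in\Z}e^{c\mu}q^{c^2/2}/\prod_{m\ge1}(1-q^m)$. Extracting charge zero and applying Poisson summation to this theta series, we get
\begin{equation}\label{gauss}
\br\phi=\frac1{\sqrt{2\pi\hbar}}\int_\R e^{-\vartheta^2/2\hbar}\,\E_{i\vartheta}\phi\;d\vartheta .
\end{equation}

Define polynomials $r_j(\mu)$, of degree $j+1$, by
\[
\frac{\pi e^{s\mu}}{\sin\pi s}=\frac1s+\sum_{j\ge0}r_j(\mu)\frac{s^j}{j!}.
\]
They satisfy $r_j(\mu+\pi i)-r_j(\mu-\pi i)=2\pi i\mu^j$.

\begin{lem}\label{bern}
Uniformly for $\mu\in i[-1,1]$,
\[
j!\,\hbar^{j+1}\E_\mu Q_{j+1}=r_j(\mu)+O(\hbar^\infty).
\]
\end{lem}

\begin{proof}
For $0<\Re s<1$, Poisson summation gives
\[
\hbar\,\E_\mu W(\hbar s)=\sum_{m\in\Z}(-1)^m\frac{\pi e^{s_m\mu}}{\sin\pi s_m},\qquad s_m=s+2\pi im/\hbar .
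\]
The terms with $m\ne0$ have a holomorphic and exponentially small sum on $|s|\le\frac12$. Now compare Taylor coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $U\subset\R^n$ be the kernel of $A$. Choose $a$ in the row space with all $\ep_ia_i>0$. As $\Pi$ is not invariant, we may arrange that $\sum a_i\ne0$.

Let $x\in U$, and let $\mu$ be real with $\mu\sum a_i\le0$. The numbers $y_i=\ep_i(x_i-\mu)$ satisfy $\sum|a_i|y_i\ge0$. So $\sum\max(y_i,0)$ is at least a positive constant times $\max|y_i|$. The map $(x,\mu)\mapsto y$ is injective because $(1,\dots,1)\notin U$. Therefore, for some $c>0$,
\begin{equation}\label{decay}
\prod_i\rho(\ep_i(x_i-\mu))\le e^{-c(\|x\|+|\mu|)}\qquad\Big(\mu\sum a_i\le0\Big).
\end{equation}

Consider the polynomial
\[
R^0(x,\mu)=\prod_{i<j}(x_i-x_j)^2\prod_i\big((\mu-x_i)^2+\pi^2\big),
\]
and let $R$ be either $R^0$ or $\mu R^0$. Write $R=R_{-1}(x)+\sum_{j\ge0}R_j(x)r_j(\mu)$ and put
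\[
\phi_R=\sum_{x\text{ an occurrence}}\Big[R_{-1}(\hbar x)+\sum_{j\ge0}R_j(\hbar x)\,j!\,\hbar^{j+1}Q_{j+1}\Big].
\]
This is a combination of functions $c_{\Pi,P}Q_k$, with coefficients polynomial in $\hbar$. Only vectors $x$ with distinct coordinates contribute. Occupying a site $y$ changes the square bracket by
\[
\hbar\sum_{j\ge0}R_j(\hbar x)(\hbar y)^j=\frac\hbar{2\pi i}\big(R(\hbar x,\hbar y+\pi i)-R(\hbar x,\hbar y-\pi i)\big),
\]
which vanishes for $y=x_i$. So the square bracket does not depend on the sites $x_1,\dots,x_n$. Hence
\begin{multline*}
\E_\mu\phi_R=\sum_{x\in U\cap(\Z')^n}\prod_i\rho(\ep_i(\hbar x_i-\mu))\\
\times\Big[R_{-1}(\hbar x)+\sum_{j\ge0}R_j(\hbar x)\,j!\,\hbar^{j+1}\E_\mu Q_{j+1}\Big].
\end{multline*}

For $x\in\Z'$ and all $\mu\in i\R$ we have $|\rho(\pm(\hbar x-\mu))|\le\coth(\hbar/4)\rho(\pm\hbar x)$. So $\E_\mu\phi_R$ is bounded by a power of $1/\hbar$, and the range $|\vartheta|>1$ in \eqref{gauss} is negligible.

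For $|\vartheta|\le1$, apply Lemma \ref{bern}. By \eqref{decay} with $\mu=0$, what remains is the sum of a Schwartz function of $\hbar x$ over a coset of a full lattice in $U$. With a suitable Lebesgue measure on $U$, we obtain
\begin{gather*}
\hbar^{\dim U}\E_\mu\phi_R=J_R(\mu)+O(\hbar^\infty),\\
J_R(\mu)=\int_UR(x,\mu)\prod_i\rho(\ep_i(x_i-\mu))\,dx .
\end{gather*}
The function $J_R$ is holomorphic for $|\operatorname{Im}\mu|<\pi$. Now \eqref{gauss} gives
\[
\hbar^{\dim U}\br{\phi_R}\sim\sum_{m\ge0}J_R^{(2m)}(0)\frac{(-\hbar/2)^m}{m!}.
\]

Suppose all $\br{c_{\Pi,P}Q_k}$ were sums of quasimodular forms. This expansion would then terminate, so the even parts of $J_{R^0}$ and of $J_{\mu R^0}=\mu J_{R^0}$ would be polynomials. Thus $J_{R^0}$ would be a polynomial. But it is positive on $\R$, since $U$ lies in no hyperplane $x_i=x_j$. By \eqref{decay} it tends to $0$ along one half of $\R$. This is a contradiction.
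\end{proof}

\section{Singularities of the correlation functions}\label{s:sing}

We turn to Theorem \ref{conv}. For $f\in\Lambda^*_k$, condition (a) is the theorem of \cite{BO}, and (c) follows from Lemma \ref{Hg}. For (b), multiply $H_f$ by enough factors $z_I$ to clear the poles of each monomial in Lemma \ref{Hg}. The coefficients of the product have bounded depth, because those of the $E_j$ do. Dividing by the factors $z_I$ again does not raise the degree in $G_2$.

From now until the end of section \ref{s:end}, assume that $f$ satisfies (a), (b) and (c). Fix $n$, and put $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $\partial_i=\partial/\partial z_i$. Define
\[
\Phi=\Delta(\partial)\br{f\,W(z_1)\cdots W(z_n)},\qquad \Psi=\T(z_{[n]})\Phi=\Delta(\partial)H_f .
\]
The last equality holds because each $\partial_i-\partial_j$ kills $\T(z_{[n]})$. The function $\Psi$ has period $2\pi i$ in each variable.

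The operator $\Delta(\partial)$ enlarges the domain of convergence. Indeed, expand $\prod W(z_i)$ by \eqref{W}. A term in which the same $x\in X(\la)$ is used twice is killed by $\Delta(\partial)$. In every other term, the exponentials have product at most $e^{|\la|\max|\Re z_i|}$ in absolute value. It follows that
\begin{equation}\label{strip}
\Phi\prod_i(1-e^{z_i})^n\ \text{ is holomorphic for }\max_i|\Re z_i|<-\log|q| .
\end{equation}

Put $w=k+n-1+\binom n2$. The coefficient of $z^\nu$ in $\Psi$ has weight $w+|\nu|$, and its depth is at most some fixed $D$. For $\gamma\in\SL$ with bottom row $(c,d)$, write $\omega=c\tau+d$ and
\[
\Psi^\omega(z)=\omega^{-w}\Psi(z/\omega;\gamma\tau).
\]
By the transformation law of quasimodular forms, the Laurent series of $\Psi^\omega$ is a polynomial in $c/\omega$ of degree at most $D$. Its coefficients do not depend on $\gamma$, and its constant term is $\Psi$. So for any $D+1$ pairwise nonproportional bottom rows, Lagrange interpolation gives constants $\kappa_j$ with
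\begin{equation}\label{lag}
\Psi=\sum_{j=0}^D\kappa_j\Psi^{\omega_j}.
\end{equation}
By (c) this is an identity of meromorphic functions on $\C^n$.

\begin{prop}\label{poles}
Near any point $(\zeta,0,\dots,0)$, the poles of $\Phi$ lie on the hyperplanes $z_i\in L$.
\end{prop}

\begin{proof}
For coprime $(c,d)$ consider the strip
\[
\Sigma_{c,d}=\{2\pi i(\alpha\tau+\beta):\ \alpha,\beta\in\R,\ |\alpha d-\beta c|<1\}.
\]
The quotient $\T(z/\omega;\gamma\tau)/\T(z;\tau)$ is entire. So \eqref{strip}, applied at $\gamma\tau$, shows that the poles of $\Psi^\omega/\T(z_{[n]})$ in $\Sigma_{c,d}^n$ lie on the hyperplanes $z_i\in L$. By \eqref{lag}, the same holds for $\Phi$ on $C^n$ whenever $C$ is an intersection of $D+1$ different strips.

Write $\zeta=2\pi i(\alpha\tau+\beta)$. The case $\alpha=0$ is covered by \eqref{strip}, so let $\alpha\ne0$. By periodicity we may add any integer to $\beta$.

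If $(\alpha,\beta)\notin\Q^2$, arrange that $\beta/\alpha$ is irrational. By Dirichlet's approximation theorem, $\zeta$ then lies in infinitely many strips. If $(\alpha,\beta)\in\Q^2$ has exact denominator $M$, arrange that $M\alpha$ and $M\beta$ are coprime. Then $|\alpha d-\beta c|=1/M$ for infinitely many coprime $(c,d)$. In every case we can choose $C$ with $\zeta\in\overline C$, and with $\zeta\in C$ unless $\zeta\in L$. Note that $C$ is open and contains $0$.

Suppose $Y$ is a local branch of the polar divisor through $(\zeta,0,\dots,0)$ which is not one of the allowed hyperplanes. If $z_1$ is constant on $Y$, then $Y$ is the hyperplane $z_1=\zeta$ with $\zeta\notin L$, so $Y$ meets $C^n$. If $z_1$ is not constant, it is an open map on $Y$, and again $Y$ meets $C^n$. The nonempty open subset $Y\cap C^n$ of $Y$ is not covered by the allowed hyperplanes, which is a contradiction.
\end{proof}

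\section{Difference equations and a formula for $\Psi$}\label{s:dif}

Put $E_0=1$. Consider the functions $E_1^jE_m$ with $j,m\ge0$ and $m\ne1$, of weight $j+m$. Let $v$ run over the products of $n$ such functions, one in each of $z_1,\dots,z_n$.

\begin{prop}\label{form}
We have $\Psi=\sum_vc_vv$ with $c_v\in QM_{w-\operatorname{wt}v}$. In particular, only those $v$ of weight at most $w$ occur.
\end{prop}

\begin{lem}\label{indep}
Regard the $v$ as Laurent series with coefficients in $QM$. Specialize $(G_2,G_4,G_6)$ to a point of $\C^3$. Outside an algebraic set of dimension one, the $v$ remain linearly independent.
\end{lem}

\begin{proof}
It suffices to take $n=1$. We have $E_1=\zeta_{\mathrm W}(z)-2G_2z$, where $\zeta_{\mathrm W}$ is the Weierstrass series with $g_2=20G_4$ and $g_3=\frac73G_6$. The series $E_0,E_2,E_3,\dots$ have different pole orders. So it is enough to find a common period of these under which $E_1$ changes by a nonzero constant.

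If the discriminant is nonzero, such a period exists, since no elliptic function has a single simple pole. If the discriminant vanishes and $(g_2,g_3)\ne0$, then $\zeta_{\mathrm W}=\kappa\coth\kappa z-\kappa^2z/3$ for some $\kappa\ne0$. In this case $\pi i/\kappa$ is such a period unless $6G_2=-\kappa^2$. The excluded points lie on curves.
\end{proof}

\begin{proof}[Proof of Proposition \ref{form}]
First fix $\tau$. Take $\omega_j=\tau+j$ in \eqref{lag}. The function $\Psi^{\omega_j}$ has period $2\pi i\omega_j$ in $z_1$. So the product of the $D+1$ corresponding difference operators kills $\Psi$. Since $\Psi$ has period $2\pi i$, this says
\[
\nabla^{D+1}\Psi=0,
\]
where $\nabla$ is now the shift of $z_1$ by $2\pi i\tau$, minus the identity.

Expand $\Psi$ in powers of $z_2,\dots,z_n$, and let $b(z_1)$ be a coefficient. By Proposition \ref{poles}, $b$ is meromorphic on $\C$ with poles only in $L$. Its pole order at $\zeta\in L$ is at most that of $\Psi$ along $z_1=\zeta$, whichever coefficient we take.

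The function $\nabla^Db$ is elliptic, so it is a combination of $E_0,E_2,E_3,\dots$ with bounded indices. Subtract $(-E_1)^D\nabla^Db/D!$ from $b$ and induct on $D$. We find that all the coefficients $b$ lie in the span $\mathcal U$ of one finite set of functions $E_1^jE_m$. By antisymmetry the same holds in each variable. Applying in each variable a projection onto $\mathcal U$ that uses finitely many Laurent coefficients, we get $\Psi\in\mathcal U^{\otimes n}$.

Now let $\tau$ vary. One finite set of products $v$ serves for uncountably many $\tau$. The maximal minors of the matrix of Laurent coefficients of $\Psi$ and these $v$ lie in $QM$. They vanish at uncountably many $\tau$, hence identically. Thus
\[
c\,\Psi=\sum c_vv,
\]
where $c,c_v\in QM$ have no common factor. By Lemma \ref{indep}, $c\ne0$.

Suppose $c$ is not constant. Its zero set in $\C^3$ is a surface, while the common zeros of $c$ and all $c_v$ have dimension at most one. A general point of the surface then contradicts Lemma \ref{indep}. So we may take $c=1$. The $c_v$ are unique, and comparison of weights shows that they are homogeneous of the stated weights.
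\end{proof}

\section{Conclusion of the proof of Theorem \ref{conv}}\label{s:end}

We recover $f$ by letting $q\downarrow0$ at the points $z_i=u_i-\log q$. Put $s_i=e^{u_i}$ and $y_i=1/(1-s_i)$.

We have $E_1(z_i)=E_1(u_i)+1\to\frac32-y_i$. Since $dy_i/du_i=y_i^2-y_i$, the limit of $E_m(z_i)$ is a polynomial of degree $m$ in $y_i$. By Proposition \ref{form}, $\Psi$ tends to a polynomial $B(y_1,\dots,y_n)$ of degree at most $w$.

Put $\delta=\prod y_i-\prod(y_i-1)$. This polynomial has degree $n-1$, and
\[
1-s_1\cdots s_n=\delta/(y_1\cdots y_n).
\]
We claim that $\delta$ divides $B$. For $n=1$ we have $\delta=1$. For $n\ge2$, Proposition \ref{poles} shows that $\Phi$ has no pole along the hyperplane $z_{[n]}=-n\log q$. Hence $\Psi$ vanishes there, and $B$ vanishes when $s_1\cdots s_n=1$. The polynomial $\delta$ is linear in $y_1$ with coprime coefficients, so it is irreducible. The claim follows.

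On the other hand, for $|s_i|<1$ and small $q$, we have the absolutely convergent expansion
\[
\Phi=\prod_{m\ge1}(1-q^m)\sum_\la f(\la)\sum_{x\in S(\la)^n}\Delta(x)\,e^{x\cdot u}\,q^{|\la|-\sum x_i}.
\]
Only distinct $x_i$ contribute, and for these $|\la|-\sum x_i\ge n^2/2$. Equality holds exactly when $\la$ has at most $n$ rows and the $x_i$ are the $n$ largest elements of $S(\la)$. Multiply by $\T(z_{[n]})$, use \eqref{per}, and let $q\downarrow0$. By dominated convergence,
\begin{equation}\label{lim}
\sum_{m\in\Z_{\ge0}^n}a(m)s^m=(-1)^{n+1}\,y_1\cdots y_n\,\frac B\delta .
\end{equation}
Here $a(m)=\Delta(m)f(\la)$ if $m$ is a permutation of $(\la_i+n-i)_{i\le n}$, and $a(m)=0$ if $m$ has a repeated entry.

The coefficient of $s^m$ in $(1-s)^{-j-1}$ is a polynomial of degree $j$ in $m\ge0$. So \eqref{lim} shows that $a$ is a polynomial of degree at most $w-n+1=k+\binom n2$. It is antisymmetric, hence divisible by $\Delta$. We conclude that on partitions with at most $n$ rows, $f$ is a symmetric polynomial of degree at most $k$ in the numbers $\la_i-i$.

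If $k<0$, this gives $f=0$. Otherwise let $n\ge k$, and give $Q_j$ degree $j-1$. The symmetric polynomial is then a unique polynomial of degree at most $k$ in $Q_2,\dots,Q_{k+1}$. By uniqueness this polynomial does not depend on $n$. Thus $f\in\Lambda^*$.

Finally, let $f_j$ be the component of $f$ of weight $j\ne k$. Comparing weights in (a) gives $\br{f_jg}=0$ for every homogeneous $g\in\Lambda^*$. Taking $g=\overline{f_j}$ shows that $f_j=0$. Hence $f\in\Lambda^*_k$. \qed

\section{Larger algebras of level one}\label{s:big}

Theorem \ref{big} holds because the partitions of $m$ far outnumber the conditions that quasimodularity imposes on the coefficients of $q^m$. Two lemmas make this precise. Let $p(m)$ be the number of partitions of $m$, and put $\Lambda^\circ=\C[Q_3,Q_4,\dots]$.

\begin{lem}\label{surj}
There are positive integers $w(m)=o(m)$ such that the map $QM_l\to\C[q]/(q^{m+1})$ is onto for all even $l\ge w(m)$.
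\end{lem}

\begin{proof}
For large even $l_0$, there is a nonzero $\phi\in QM_{l_0}$ whose order of vanishing $\nu$ is at least $\dim QM_{l_0}-1$. The forms $\phi^a\eta^{24b}G_2^c$ with $0\le b<\nu$ realize every order from $0$ to $m$ in each even weight $l\ge ml_0/\nu+12\nu$. Since $\dim QM_{l_0}$ grows quadratically, $l_0/\nu$ can be made arbitrarily small.
\end{proof}

\begin{lem}\label{supp}
A nonzero $g\in\Lambda^\circ$ of weight at most $l\le m$ is nonzero on at least $p(m-l)$ partitions of $m$.
\end{lem}

\begin{proof}
Give $Q_j$ degree $j-1$. The subspace $\Lambda^\circ_{\le m}$ of elements of degree at most $m$ has dimension $p(m)$. The shifted Schur function indexed by a partition of $m$ has degree $m$, and among partitions of $m$ it is nonzero exactly at its index \cite{OO}. Since $Q_2$ is constant on partitions of $m$, the space $\Lambda^\circ_{\le m}$ maps onto the functions on these partitions, and so bijectively. Hence $g\,\Lambda^\circ_{\le m-l}$ restricts to a space of dimension $p(m-l)$, all of whose elements vanish wherever $g$ does.
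\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
Fix a large $m$ and write $w=w(m)$. Let $\mathcal G$ be the span of the monomials in $\Lambda^\circ$ of even weight less than $w$, and let $d=\dim\mathcal G$. By the Hardy--Ramanujan estimate, $wd=e^{o(\sqrt m)}$ and $p(m-w)>4wd$.

Since $Q_j(\la')=(-1)^jQ_j(\la)$, the elements of $\mathcal G$ are functions of the classes $\{\la,\la'\}$. By Lemma \ref{supp}, no nonzero element of $\mathcal G$ is supported on $2wd$ or fewer classes of size $m$ partitions. We can therefore choose, one after another, disjoint sets $Y_1,\dots,Y_{2w}$ of $d$ classes each, such that $\mathcal G$ maps isomorphically to the functions on every $Y_i$.

Keep $f=f_0$ on the other partitions of $m$. We claim that the values of $f$ on the $Y_i$ can be chosen so that the $wd$ sums
\begin{equation}\label{sums}
\sum_{|\la|=m}f(\la)^jg(\la),\qquad 1\le j\le w,\quad g\text{ a monomial in }\mathcal G,
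\end{equation}
take any prescribed values. The contribution of $Y_1,\dots,Y_w$ is a polynomial map $\C^{wd}\to\C^{wd}$. Evaluate its Jacobian where $f$ equals a constant $t_i$ on $Y_i$, the $t_i$ being distinct. It has blocks $jt_i^{j-1}M_i$ with $M_i$ invertible, so it is invertible by Vandermonde's formula. The image of the map thus contains a dense Zariski open set. The same holds for $Y_{w+1},\dots,Y_{2w}$. Every vector is a sum of points from two such open sets, which proves the claim.

We now define $f$ by induction on $m$, starting with $f=0$ for the finitely many $m$ which are not large. The induction hypothesis is that, for each $j\ge1$ and each monomial $g\in\Lambda^\circ$ of even weight $l$, the bracket $\br{f^jg}$ agrees modulo $q^m$ with an element of $QM_{jk+l}$. If $jk+l\ge w(m)$, Lemma \ref{surj} gives the same statement modulo $q^{m+1}$, however $f$ is extended. If $jk+l<w(m)$, we prescribe the sum \eqref{sums} so that the agreement extends to the coefficient of $q^m$. This changes $f_0$ on at most $4wd$ partitions of $m$.

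As $QM_{jk+l}$ is finite dimensional, agreement to every order gives $\br{f^jg}\in QM_{jk+l}$. For $g$ of odd weight the bracket vanishes by transposition. Factors $Q_2$ are handled by the identity
\[
\br{Q_2\phi}=\Big(q\frac d{dq}+G_2\Big)\br\phi .
\]
The case $j=0$ is the theorem of \cite{BO}.
\end{proof}

The algebra $\Lambda^*[f]$ is indeed graded, with $f$ of weight $k$. If a sum of elements $\phi_l$ of different weights is the zero function, comparison of weights gives $\br{\phi_lg}=0$ for all $g\in\Lambda^*$. Then $\phi_l=0$, because $\Lambda^*$ restricts onto the functions on partitions of each $m$.

\section{Two examples}\label{s:ex}

Let $t(\la)$ be the number of three-term arithmetic progressions in $\Z'$ whose ends lie in $S(\la)$ and whose middle term does not. This is half the count for the equation $x_1-2x_2+x_3=0$ with signs $(+,-,+)$. Here $N=2$, so Theorem \ref{main} puts $\br t$ in the span of $1$, $G_2(q)$ and $G_2(q^2)$. The values of $t$ at $\emptyset,(1),(2),(1,1)$ are $0,1,1,2$. Therefore
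\[
\br t=G_2(q)-G_2(q^2).
\]

For $m>0$, the number of pairs $x\in S(\la)$, $y\notin S(\la)$ with $x-y=m$ is $h_m$. The number with $x-y=-m$ is $h_m+m$. Put $h_{-m}=h_m+m$ and $h_0=0$. Let $U\subset\Q^s$ be a subspace containing no nonzero vector with all coordinates $\le0$. Then for any polynomial $P$, the function
\[
\sum_{m\in U\cap\Z^s}P(m)\,h_{m_1}\cdots h_{m_s}
\]
is the count of a finite invariant pattern, and Theorem \ref{main}(i) applies to it.

The line $m_1+m_2=0$ gives twice the function $b=\sum_{m\ge1}h_m(h_m+m)$, with $n=4$ and $N=2$. So $\br b$ lies in the span of $1$, $G_2(q)$, $G_2(q^2)$, $G_4$ and $q\frac d{dq}G_2$. An element of this span is determined by its first five coefficients. The sums of $b$ over the partitions of $0,\dots,4$ are $0,2,10,28,70$, and \eqref{hook} follows. In particular the weight bound of Theorem \ref{main} is attained.

For a partition $(u,v)$ with at most two rows, the hook lengths in the first row are $1,\dots,u+1$ with $u-v+1$ omitted, and those in the second are $1,\dots,v$. Hence $b(u,v)$ is a polynomial minus twice the indicator function of $u<2v$. Every polynomial in the $Q_k(\cdot,a)$ is a quasi-polynomial in $(u,v)$. So $b$ lies outside the algebras of \cite{BO} and \cite{I2}.

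\end{document}
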